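\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\WW}{\mathbb W}
\newcommand{\red}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\hb}{\mathsf h}
\newcommand{\cb}{\mathsf c}
\newcommand{\Ho}{\mathsf H}
\newcommand{\Co}{\mathsf C}
\newcommand{\Fo}{\mathsf F}
\newcommand{\fr}{\mathfrak f}
\newcommand{\ep}{\epsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
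\newcommand{\ol}{\overline}

\title[The sharp rate of convergence for finite-volume FK maps]{The sharp rate of convergence for the walk encoding a finite-volume critical Fortuin--Kasteleyn planar map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sheffield's inventory accumulation model encodes a critical Fortuin--Kasteleyn (FK) planar map with $n$ edges and parameter $q\in(0,4)$ by a non-Markovian lattice walk. Gwynne and Sun (2015) proved that the rescaled walk converges in law to a correlated Brownian excursion in the first quadrant. We determine the rate of this convergence. Write $\sqrt q=2\cos(\pi\theta)$ with $\theta\in(0,1/2)$. The rescaled walk and the excursion can be coupled so that, outside an event of polynomially small probability, their uniform distance is at most $n^{-\theta+\ep}$. Under every coupling the distance exceeds $n^{-\theta-\ep}$ with overwhelming probability. The same exponent is sharp in infinite volume. We also find the asymptotics of the partition function with a polynomially small relative error.
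\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider words in five letters: a hamburger $\hb$, a cheeseburger $\cb$, a hamburger order $\Ho$, a cheeseburger order $\Co$, and a flexible order $\Fo$. As a word is read from left to right, each $\Ho$ consumes the most recent remaining $\hb$, each $\Co$ the most recent remaining $\cb$, and each $\Fo$ the most recent remaining burger of either kind. The \emph{reduction} $\red(x)$ of a word $x$ lists the orders that were not filled, followed by the burgers that were not consumed. It is the normal form of $x$ in the semigroup with relations
\[
\hb\Ho=\cb\Co=\hb\Fo=\cb\Fo=\emptyset,\qquad \hb\Co=\Co\hb,\qquad \cb\Ho=\Ho\cb .
\]
Fix $p\in(0,1/2)$ and let $(X_i)_{i\in\mathbb Z}$ be iid letters with
\[
\PP(\hb)=\PP(\cb)=\frac14,\qquad \PP(\Ho)=\PP(\Co)=\frac{1-p}4,\qquad \PP(\Fo)=\frac p2 .
\]
Write $X(i,j)=\red(X_i\cdots X_j)$ and $\cE_n=\{X(1,2n)=\emptyset\}$. Sheffield~\cite{She16} introduced this model and showed that $X_1\cdots X_{2n}$, conditioned on $\cE_n$, encodes a rooted planar map with $n$ edges decorated by the critical Fortuin--Kasteleyn (FK) model with parameter $q=4p^2/(1-p)^2\in(0,4)$.

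The net numbers of hamburgers and of cheeseburgers form a walk $D$ on $\mathbb Z^2$. Sheffield proved that $D$ scales to a Brownian motion $Z$ whose covariance per unit time is
\[
\Sigma=\frac12\begin{pmatrix}1-p&p\\ p&1-p\end{pmatrix}.
\]
Gwynne and Sun~\cite[Theorem 1.8]{GS15} proved the finite-volume counterpart: given $\cE_n$, the walk scales to the excursion $\dot Z$ of this Brownian motion from the corner of the first quadrant back to the corner. By~\cite{DMS21,MS19}, the paths $Z$ and $\dot Z$ encode a conformal loop ensemble $\mathrm{CLE}_\kappa$ on a Liouville quantum gravity (LQG) cone and sphere, respectively, where $q=2+2\cos(8\pi/\kappa)$ and $\kappa\in(4,8)$.

The qualitative theory has since gone much further. Loop exponents were computed in~\cite{BLR17,GMS19}, and Berestycki and Da Silva~\cite{BD25} found exact asymptotics in terms of the boundary length. Da Silva, Hu, Powell and Wong~\cite{DHPW25} obtained the infinite-volume limit of the walk at $q=4$. Recent preprints of OpenAI give metric and conformal scaling limits of finite FK maps for $q\in(0,4)$~\cite{OA26a,OA26b}, and also treat $q=4$ and $q>4$~\cite{OA26c,OA26d}. The papers~\cite{OA26a,OA26b} use the theorem of Gwynne and Sun as an input and assert no rate of convergence.

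When a random planar map is encoded by a walk with independent steps, the strong approximation theorems of~\cite{KMT76,Zai98} couple the walk to a Brownian motion with logarithmic error. This is the basis of the comparison method of~\cite{GHS20}. These theorems do not apply to $D$, because the step made at a flexible order can depend on the distant past. We know of no earlier rate of convergence for the path $D$, with or without conditioning. In this paper we find the optimal exponent in both cases. The error is polynomial for every $q\in(0,4)$, so a logarithmic coupling does not exist.

\subsection{Notation and preliminaries}

\subsubsection{Basic notation}
Constants $c,C,\delta>0$ may change from line to line. They may depend on $p$ and on fixed small parameters such as $\ep$. Estimates are asserted for sufficiently large values of the main parameter, say $n$. We write $o^\infty$ for a deterministic quantity which is $O(n^{-A})$ for every $A$. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability $o^\infty$. This property survives conditioning on an event whose probability is at least a fixed negative power of $n$.

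For random variables $Y=Y_n$ and numbers $a=a_n>0$, we write $Y\prec a$ if $\|Y\|_{L^j}\le C_{j,\eta}\,n^\eta a$ for all $j\ge1$ and $\eta>0$. In this case $|Y|\le n^\eta a$ w.o.p.\ for every $\eta>0$. A bound $\prec$ which holds uniformly for polynomially many variables also holds for their maximum.

Let $Q=(0,\infty)^2$. We equip $\RR^2$ with the inner product $\langle z,z'\rangle=z^{T}\Sigma^{-1}z'$ and its norm $\|\cdot\|$. For this Euclidean structure $Z$ is a standard Brownian motion. Each of $|z_1|$, $|z_2|$, $|z_1\pm z_2|$ is at most $\|z\|$. If $A$ is a set of paths, $A^\Delta$ is its open $\Delta$-neighborhood in the uniform metric.

\subsubsection{Inventory accumulation model}
For a word $x$, let $|x|$ be its length, $\cN_a(x)$ the number of its letters equal to $a$, and $\PP(x)$ the product of the probabilities of its letters. Let $\cF_k=\sigma(X_i:i\le k)$.

Almost surely every order in $X$ consumes a burger~\cite[Proposition 2.2]{She16}. Define $D=(d,d^*)$ with $D(0)=0$ as follows. The step $D(i)-D(i-1)$ is $(1,0)$ or $(0,1)$ if $X_i$ is $\hb$ or $\cb$, respectively. It is $(-1,0)$ or $(0,-1)$ if $X_i$ consumes an $\hb$ or a $\cb$, respectively. Interpolate linearly and set $Z^n(t)=n^{-1/2}D(nt)$. On $\cE_n$, the path $D|_{[0,2n]}$ stays in $\ol Q$ and ends at $0$.

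The sum $d+d^*$ is a simple random walk which counts burgers minus orders. For $i\le j$,
\begin{equation}\label{eq-counts}
\cN_\hb(X(i+1,j))=d(j)-\min_{[i,j]}d,\qquad \cN_\cb(X(i+1,j))=d^*(j)-\min_{[i,j]}d^*,
\end{equation}
and $\cN_\Co(X(i+1,j))\le d^*(i)-\min_{[i,j]}d^*$. The word $X_{i+1}\cdots X_j$ determines every step of $D$ in $[i,j]$, except for the steps made at the flexible orders of $X(i+1,j)$. Hence
\begin{equation}\label{eq-past}
\text{changing $(X_k)_{k\le i}$ changes $(D-D(i))|_{[i,j]}$ by at most $C\cN_\Fo(X(i+1,j))$.}
\end{equation}

Three exponents will appear:
\begin{equation}\label{eq-exponents}
\theta=\frac1\pi\arccos\frac{\sqrt q}2=1-\frac4\kappa,\qquad \mu=\frac1{2(1-\theta)}=\frac\kappa8,\qquad \chi=\frac12-\theta=\frac{1-\mu}{2\mu}.
\end{equation}
Thus $\theta,\chi\in(0,1/2)$ and $\mu\in(1/2,1)$. For our inner product, $Q$ is a wedge of angle $\pi/(2\mu)$. We use the following published results about the model.
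\begin{itemize}
\item[(A)] \cite[Theorem 2.5 and Lemma 3.13]{She16}. The paths $Z^n$ converge in law to $Z$, uniformly on compact sets. Moreover $\PP(|X(1,n)|>a\sqrt n)\le Ce^{-ca}$ for all $a>0$ and $n\geq1$.
\item[(B)] \cite{GMS19} (Theorem 4.1, Proposition 5.1 and Section A.2, in the numbering used in~\cite{GS15}). The event that $X(1,n)$ has no burgers and the event that it has no orders each have probability $n^{-\mu+o(1)}$. Given the first event, $-D(n)/\sqrt n$ converges in law to a random point of $Q$.
\item[(C)] \cite[Theorem 1.10]{GS17}. $\PP(\cE_n)=n^{-1-2\mu+o(1)}$.
\end{itemize}
Since $\|D(j)\|\le C|X(1,j)|$, it follows from (A) that
\begin{equation}\label{eq-diffusive}
\sup_{[0,n]}\|D\|\prec\sqrt n,\qquad\text{also conditionally on $\cF_0$, with deterministic constants.}
\end{equation}

\subsection{Statements of main results}

Let $\dot Z^n$ have the conditional law of $Z^n|_{[0,2]}$ given $\cE_n$. Let $\dot Z$ be the excursion of $Z$ in $Q$ from $0$ to $0$ with duration $2$; see Section~\ref{sec-kernel}.

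\begin{thm}\label{thm-main}
Let $q\in(0,4)$, let $\theta$ be as in~\eqref{eq-exponents}, and let $\ep>0$.
\begin{enumerate}
\item There is a $\delta>0$ such that, for all large $n$, the paths $\dot Z^n$ and $\dot Z$ can be coupled with
\[
\PP\Big(\sup_{[0,2]}\|\dot Z^n-\dot Z\|>n^{-\theta+\ep}\Big)\le n^{-\delta}.
\]
\item Uniformly over all couplings of $\dot Z^n$ and $\dot Z$,
\[
\PP\Big(\sup_{[0,2]}\|\dot Z^n-\dot Z\|\le n^{-\theta-\ep}\Big)=o^\infty .
\]
\end{enumerate}
\end{thm}

For $q=1,2,3$ the rates are $n^{-1/3}$, $n^{-1/4}$ and $n^{-1/6}$. In lattice units the optimal error is $n^{\chi+o(1)}$. Part (1) shows that the Prokhorov distance between the two laws decays polynomially, so it contains~\cite[Theorem 1.8]{GS15}.

The proof also sharpens (C), which is equivalent to an estimate for the partition function of FK maps with $n$ edges.

\begin{thm}\label{thm-partition}
There are constants $c,\delta>0$, depending only on $p$, such that
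\[
\PP(X(1,2n)=\emptyset)=c\,n^{-1-2\mu}\big(1+O(n^{-\delta})\big).
\]
\end{thm}

The leading term was expected. For $q=1$ it follows from Tutte's enumeration of planar maps. Also, \cite[Section 1.4]{GS17} records a remark of Borot that it should be obtainable in general from the functional equations of the loop $O(\sqrt q)$ model. Our proof uses no exact solution.

Finally, we have the infinite-volume statement.

\begin{thm}\label{thm-infinite}
Both parts of Theorem~\ref{thm-main} hold with $Z^n|_{[0,2]}$ and $Z|_{[0,2]}$ in place of $\dot Z^n$ and $\dot Z$.
\end{thm}

\begin{remark}
The proof in~\cite{GS15} uses re-rooting of planar maps, LQG, and a result from a paper listed there as in preparation (see~\cite[Remark 1.1]{GS15}). We use none of these, and no theorem of~\cite{GS15}. We do not treat the cone times studied in that paper, compute the constant $c$, or optimize $\delta$.
\end{remark}

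\subsection{Outline}

The exponent comes from the following balance. In a block of $m$ letters, about $m^{1-\mu}$ flexible orders are filled from outside the block. They perturb the block by a relative amount $m^{1/2-\mu}$. Among $n/m$ blocks, such perturbations can be detected when $(n/m)\,m^{1-2\mu}\gg1$, that is, when $m\ll n^{1/(2\mu)}$. At this threshold $m^{1-\mu}=n^\chi$.

Section~\ref{sec-bm} contains the Brownian estimates. In Section~\ref{sec-var} we show that the variance of $d(m)-d^*(m)$ exceeds its Brownian value by $m^{3/2-\mu+o(1)}$. This refines a computation in~\cite[Section 3]{She16}, and it is the source of the lower bound.

In Section~\ref{sec-coupling} we couple the unconditioned walk. We first replace blocks by Brownian pieces one at a time and iterate over scales, which gives an error $n^{1-\mu+\ep}$. Lindeberg replacement in a transport distance was used for the central limit theorem by Zhai~\cite{Zha18}. We carry out each replacement with F\"ollmer's drift~\cite{Fol85,Leh13}, after a time inversion. We then lower the error to $n^{\chi+\ep}$ by correcting each block's error with a drift in the next block, and removing the drift by a change of measure. This device is familiar from generalized couplings of stochastic equations; see~\cite{BKS20}. The resulting comparison remains accurate for events of polynomially small probability.

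Such a comparison can handle cone constraints, as strong approximation does for iid walks in~\cite{DW15}. It cannot see the lattice-scale event $\cE_n$. In Section~\ref{sec-core} we show that, given $\cE_n$, the word very likely contains a long \emph{core} whose law is exactly that of an iid word conditioned to have a small reduction. Two ideas here are due to Gwynne and Sun: the local limit theorem for words stopped at unconsumed hamburgers~\cite{GS17}, and the use of a supply of cheeseburger orders to neutralize flexible orders~\cite{GS15}. We combine them with a thinning argument in the spirit of Nummelin splitting~\cite{Num78}. Section~\ref{sec-conclusion} proves the three theorems.

\section{Conditioned Brownian motion}\label{sec-bm}

In this section and in Sections~\ref{sec-core}, \ref{sec-small} and~\ref{sec-upper}, we fix $\ep\in(0,\theta/10)$, take integers $N\le n\le2N$, and put
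\begin{equation}\label{eq-scales}
\ell_k=N^{\chi+k\ep}\quad(1\le k\le7),\qquad \cS=\{\text{powers of two in }[\ell_3,\ell_4]\}.
\end{equation}
All estimates are uniform in $n\in[N,2N]$.

\subsection{The heat kernel and its bridges}\label{sec-kernel}

Let $\arg z\in(0,\pi/(2\mu))$ be the angular coordinate in the wedge $Q$, and let $u(z)=\|z\|^{2\mu}\sin(2\mu\arg z)$. This is a positive harmonic function, so
\begin{equation}\label{eq-grad}
\|\nabla\log u(z)\|\le C/\operatorname{dist}(z,\partial Q).
\end{equation}
The transition density of $Z$ killed on leaving $Q$ is (see~\cite[Lemma 1]{BS97})
\[
p_t(z,z')=\frac{c}{t}\,e^{-(\|z\|^2+\|z'\|^2)/2t}\sum_{k\ge1}I_{2\mu k}(s)\sin(2\mu k\arg z)\sin(2\mu k\arg z'),\qquad s=\frac{\|z\|\|z'\|}t .
\]
Put $\wh p_t(z,z')=p_t(z,z')/(u(z)u(z'))$. The bounds $|\sin kx|\le k|\sin x|$ and $1\le\Gamma(\nu+1)(s/2)^{-\nu}I_\nu(s)\le e^s$ give
\begin{equation}\label{eq-kernel}
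\wh p_t(z,z')=c\,t^{-1-2\mu}e^{-(\|z\|^2+\|z'\|^2)/2t}\big(1+O(se^{3s})\big).
\end{equation}
In particular $\wh p_t$ extends continuously to the case where an argument is $0$, and
\begin{equation}\label{eq-kernel-upper}
\wh p_t(z,z')\le Ct^{-1-2\mu}e^{-\|z'\|^2/4t}\qquad\text{if }\|z\|\le\sqrt t .
\end{equation}
Since $p_t(z,z')\le Ct^{-1}\int_Qp_{t/2}(x,z')\,dx$ and the integral is at most $1$, \eqref{eq-kernel-upper} also gives
\begin{equation}\label{eq-kernel-one}
p_t(z,z')\le Ct^{-1-\mu}\|z'\|^{2\mu}\qquad\text{for all }z,z'\in Q .
\end{equation}

The \emph{$u$-process} is the Doob transform of killed Brownian motion by $u$. It has transition density $\wh p_t(z,z')u(z')^2$ and can be started anywhere in $Q\cup\{0\}$. Its norm is a Bessel process of dimension $2+4\mu$. If $\zeta\in Q$ and $z\in\zeta+Q$, the $u$-process from $z$ stays in $\zeta+Q$ forever with probability
\begin{equation}\label{eq-stay}
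\lim_{t\to\infty}\frac1{u(z)}\int_Qp_t(z-\zeta,x)u(x+\zeta)\,dx=\frac{u(z-\zeta)}{u(z)},
\end{equation}
by scaling, \eqref{eq-kernel} and~\eqref{eq-kernel-upper}.

A \emph{quadrant bridge} is a bridge of the $u$-process between two points of $Q\cup\{0\}$. When both points are in $Q$, it is a Brownian bridge conditioned to stay in $Q$. We let $\dot Z$ be the quadrant bridge from $0$ to $0$ of duration $2$. It lies in $Q$ at interior times, and between two such times it is conditionally a Brownian bridge kept in $Q$. By the uniqueness in~\cite[Theorem 3.1]{MS19}, it is therefore the process considered in~\cite{GS15}. Write $\dot Z_n(t)=\sqrt n\,\dot Z(t/n)$.

\begin{lem}\label{lem-ac}
The increments of $\dot Z$ on $[1/2,1]$ have a bounded density with respect to those of $Z$.
\end{lem}
\begin{proof}
Start $Z$ at time $1/2$ from the finite measure $u(x)\wh p_{1/2}(0,x)\,dx$. Kill it on $\partial Q$ and weight it by $u(y)\wh p_1(y,0)/\wh p_2(0,0)$, where $y$ is its position at time $1$. This gives the law of $\dot Z|_{[1/2,1]}$, and the weight is bounded.
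\end{proof}

\subsection{Forgetting the endpoints}

An \emph{$\ell$-bridge} is a quadrant bridge on a time interval $[t_1,2n-t_2]$, with $0\le t_1,t_2\le\ell^2$, whose endpoints have norm at most $\ell$. The path $\dot Z_n$ is an example.

\begin{lem}\label{lem-forget}
Let $f$ be an $\ell_5$-bridge and $T=\ell_6^2$. The following hold uniformly over such bridges.
\begin{enumerate}
\item W.o.p., $\|f(t)\|\le\ell_6N^{\ep/4}$ for all $t\notin(T,2n-T)$ in the domain of $f$.
\item On the event that $f(T)$ and $f(2n-T)$ have norm at most $\ell_6N^{\ep/4}$, the pair $f|_{[t_1,T]}$, $f(2n-\cdot)|_{[t_2,T]}$ has density $1+O(N^{-\ep})$ with respect to two independent $u$-processes.
\item The restrictions of $f$ and $\dot Z_n$ to $[T,2n-T]$ are at total variation distance $O(N^{-\ep/2})$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $z,z'$ be the endpoints. The density of $f|_{[t_1,n]}$ with respect to the $u$-process is $\wh p_{n-t_2}(f(n),z')/\wh p_{2n-t_1-t_2}(z,z')$. This is bounded, by~\eqref{eq-kernel} and~\eqref{eq-kernel-upper}. The Gaussian tail of the maximum of a Bessel process now gives (1) at the left end, and time reversal gives it at the right end.

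The density in (2) is $\wh p_{2n-2T}(f(T),f(2n-T))/\wh p_{2n-t_1-t_2}(z,z')$, so (2) follows from~\eqref{eq-kernel}.

For $\|x\|\le\ell_6N^{\ep/4}$, \eqref{eq-kernel} gives $\wh p_{T-t_1}(z,x)=(1+O(N^{-\ep/2}))\wh p_T(0,x)$, and likewise at the other end. With (1) and (2), this proves (3) for the pair of positions at times $T$ and $2n-T$. Given these positions, the two paths have the same law in between.
\end{proof}

\subsection{Following a prescribed shape at some scale}

Fix piecewise linear paths $g^\pm:[1,3]\to Q$, a point $\zeta\in Q$ with $g^\pm(3)\in\zeta+Q$, and a constant $c_1\in(0,1]$. They will be chosen in Section~\ref{sec-core}. For $r\in\cS$ and $\eta>0$, let $\cT_r(\eta)$ be the set of paths $f=(f_1,f_2)$ such that
\begin{gather*}
\|f(r^2t)-rg^-(t)\|\le\eta r\quad\text{and}\quad\|f(2n-r^2t)-rg^+(t)\|\le\eta r\qquad\text{for }t\in[1,3],\\
f_i(t)\ge(\zeta_i-\eta)r\qquad\text{for }i=1,2\text{ and }t\in[3r^2,2n-3r^2].
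\end{gather*}
Let $(\omega_r)$ be iid uniform variables on $[0,1]$, indexed by the powers of two and independent of everything else.

\begin{lem}\label{lem-tube}
Let $f$ be an $\ell_2$-bridge with $t_1=t_2$. With probability at least $1-N^{-\delta}$, there is an $r\in\cS$ with $\omega_r<c_1$ and $f\in\cT_r(1/100)$.
\end{lem}
\begin{proof}
We first consider two independent $u$-processes $Y^\pm$ started at a common time. Let $G_r$ be the event that
\begin{itemize}
\item $\omega_r<c_1$ and $\|Y^\pm(r^2t)-rg^\pm(t)\|\le r/100$ for $t\in[1,3]$;
\item $Y^\pm(t)\in r\zeta+Q$ for all $t\ge3r^2$.
\end{itemize}
Call a state $(t,y^-,y^+)$ \emph{ready for $r$} if $\sqrt t$ and $\|y^\pm\|$ are at most $c_2r$, where $c_2\in(0,1/2)$ is a small constant. Let $\pi_k$ be the supremum, over initial states ready for $r$, of the probability that none of $G_r,G_{2r},\dots,G_{2^{k-1}r}$ occurs. Put $\pi_k=1$ for $k\le0$. By scaling, $\pi_k$ does not depend on $r$, so take $r=1$.

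If $c_2$ is small, \eqref{eq-kernel} bounds the density of $Y^\pm(1)$ from below near $g^\pm(1)$. The support theorem for Brownian motion and~\eqref{eq-stay} then give $\PP(G_1)\ge c$, uniformly over ready states.

Let $\sigma=3$ if the first requirement of $G_1$ fails. Otherwise let $\sigma$ be the first time $t\ge3$ at which one of $Y^\pm$ is outside $\zeta+Q$. Then $G_1=\{\sigma=\infty\}$. For $t\ge4$, \eqref{eq-kernel-upper} shows that $Y^\pm(t)$ is within distance $t^{1/4}$ of $\partial Q$ with probability $O(t^{-1/4})$. By~\eqref{eq-grad} and~\eqref{eq-stay}, it follows that $\PP(t<\sigma<\infty)\le Ct^{-1/4}$. Also $\PP(\sup_{s\le t}\|Y^\pm(s)\|>t)\le C/t$.

On $\{\sigma<\infty\}$, let $\xi$ be the least $k\ge1$ such that the state at time $\sigma$ is ready for $2^k$. We have shown that
\[
\PP(\sigma<\infty)\le1-c,\qquad \PP(\sigma<\infty,\ \xi>k)\le C2^{-k/4}.
\]
Hence there is a $\lambda>1$ with $\EE[\lambda^\xi;\sigma<\infty]\le1$ for every ready initial state. The strong Markov property bounds $\pi_k$ by the supremum of $\EE[\pi_{k-\xi};\sigma<\infty]$ over these states. By induction, $\pi_k\le\lambda^{-k}$.

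We now return to $f$. The initial state of its two ends is ready for $\min\cS$, and $\#\cS\ge\ep\log_2N-1$. By parts (1) and (2) of Lemma~\ref{lem-forget}, with probability $1-O(N^{-\delta})$ some $r\in\cS$ meets all the requirements of the lemma which concern times outside $(T,2n-T)$.

It remains to show that $f$ is likely to stay in $\ell_4\zeta+Q$ during $[T,2n-T]$. By Lemma~\ref{lem-forget} and~\eqref{eq-kernel-upper}, with probability $1-O(N^{-\ep})$ the points $x=f(T)$ and $y=f(2n-T)$ have norm at most $\ell_6N^{\ep/4}$ and distance at least $\ell_5$ from $\partial Q$. Given such points, the probability in question is
\[
\frac{p_{2n-2T}(x-\ell_4\zeta,\,y-\ell_4\zeta)}{p_{2n-2T}(x,y)}=1-O(N^{-\ep}),
\]
by~\eqref{eq-grad} and~\eqref{eq-kernel}.
\end{proof}

\section{The effect of the flexible orders}\label{sec-var}

Let $\Xi=d-d^*$. Its Brownian counterpart has variance $1-2p$ per unit time. The goal of this section is to find the size and the sign of the correction.

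\begin{prop}\label{prop-var}
Almost surely,
\[
\EE[\Xi(m)^2\mid\cF_0]=(1-2p)m+m^{3/2-\mu+o(1)},
\]
where the $o(1)$ is bounded by a deterministic null sequence. Moreover $\EE D(m)=0$ and $\operatorname{Cov}D(m)=m\Sigma+O(m^{3/2-\mu+o(1)})$.
\end{prop}

We need a bound from~\cite{GMS19} in a moment form, and we include its short proof.

\begin{lem}\label{lem-F}
We have $\cN_\Fo(X(1,n))\prec n^{1-\mu}$.
\end{lem}
\begin{proof}
Suppose $k_1<\dots<k_j$ are positions of unfilled flexible orders in $X_1\cdots X_n$, and put $k_0=0$. Then none of the independent words $X(k_{i-1}+1,k_i-1)$ contains a burger. By (B),
\[
\EE\binom{\cN_\Fo(X(1,n))}j\le\Big(\sum_{k=0}^{n-1}\PP\big(X(1,k)\text{ has no burgers}\big)\Big)^j=n^{j(1-\mu)+o(1)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-var}]
In the next three displays, expectations are conditional on $\cF_0$. Fix $k\ge0$. Let $\sigma=1$ or $-1$ according to whether the freshest burger available after time $k$ is $\hb$ or $\cb$. The next step of $\Xi$ is $\pm1$ and has mean $-p\sigma/2$ given $\cF_k$. So
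\[
\EE[\Xi(k+1)^2-\Xi(k)^2]=1-p\,\EE[\sigma\Xi(k)].
\]
Read the word backward from time $k$. Let $R_j$ be the number of orders minus the number of burgers in $X_{k-j+1}\cdots X_k$. This is a simple random walk. Let $J$ be the first $j$ for which $X(k-j+1,k)$ contains a burger.

The word $X(k-J+1,k)$ consists of one burger, whose type is given by $\sigma$, and $R_J+1$ orders for the other type. Therefore $\sigma(\Xi(k)-\Xi(k-J))=R_J+2$. For $j\le k$, the variable $\sigma\mathbf 1_{J=j}$ is independent of $\cF_{k-j}$ and has mean zero by symmetry. Hence $\EE[\sigma\Xi(k-J);J\le k]=0$. Optional stopping gives $\EE[R_J;J\le k]=-\EE[R_k;J>k]$. Thus
\[
\EE[\sigma\Xi(k)]=2-\EE[2+R_k-\sigma\Xi(k);J>k],
\]
and so
\begin{equation}\label{eq-var}
\EE[\Xi(k+1)^2-\Xi(k)^2]=1-2p+p\,\EE[2+R_k-\sigma\Xi(k);J>k].
\end{equation}

On $\{J>k\}$ the word $X(1,k)$ contains only orders, and $R_k-\sigma\Xi(k)$ equals $-2d(k)$ or $-2d^*(k)$. It therefore lies between $2\min(\cN_\Ho,\cN_\Co)(X(1,k))$ and $2|X(1,k)|$. These two bounds and the event $\{J>k\}$ are independent of $\cF_0$.

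By (A) and (B), the upper bound has expectation at most $k^{1/2-\mu+o(1)}$ on $\{J>k\}$. By (B) and Lemma~\ref{lem-F}, given $\{J>k\}$ the lower bound is at least $c\sqrt k$ with probability bounded away from zero. So the last term of~\eqref{eq-var} is positive and equals $k^{1/2-\mu+o(1)}$. Summing over $k<m$ proves the first assertion.

The others follow because $d+d^*$ is a simple random walk, and exchanging the two burger types fixes $d+d^*$ and changes the sign of $\Xi$.
\end{proof}

\section{Coupling the unconditioned walk}\label{sec-coupling}

In this section we prove the following comparison. Its error is multiplicative, apart from a superpolynomially small term.

\begin{prop}\label{prop-compare}
For each $\ep>0$ there is a $\delta>0$ such that the following holds with $\Delta=n^{\chi+\ep}$. Almost surely, uniformly over Borel sets $A\subset C([0,n],\RR^2)$,
\begin{align*}
\PP(D\in A\mid\cF_0)&\le(1+n^{-\delta})\,\PP(Z\in A^\Delta)+o^\infty,\\
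\PP(Z\in A)&\le(1+n^{-\delta})\,\PP(D\in A^\Delta\mid\cF_0)+o^\infty .
\end{align*}
\end{prop}

Throughout the section, a Brownian motion means a copy of $Z$.

\subsection{Replacing one block}

Suppose that a nearly Brownian block is followed by a true Brownian motion. The next lemma makes the whole path Brownian, with an error which decays away from the block.

\begin{lem}\label{lem-block}
Fix $\ep\in(0,1/10)$, and let $a\in[1/n,1]$ and $b\ge1/n$. Let $P$ be a random continuous path on $[0,1]$, whose law may depend on $n$, with
\[
P(0)=0,\qquad\EE P(1)=0,\qquad\operatorname{Cov}P(1)=\Sigma+O(b).
\]
Assume that $P$ can be coupled with a Brownian motion $B$ so that $\sup_{[0,1]}\|P-B\|\prec a$. Extend $P$ to $[0,\infty)$ by independent Brownian increments. Then $P$ can be coupled with a Brownian motion $B'$ so that, uniformly over integers $0\le k\le n$,
\[
\sup_{[k,k+1]}\|P-B'\|\prec\frac{n^{6\ep}a}{k+1}+b .
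\]
\end{lem}
\begin{proof}
\emph{Step 1: an absolutely continuous approximation.} Extend $B$ by the same increments as $P$. Let
\[
e=P(1)-B(1),\qquad\ol e=e\,\mathbf 1_{\|e\|\le n^\ep a},\qquad R=n^{4\ep},\qquad T=1+R,
\]
and define $\wt B(t)=B(t)+\ol e\,\min\{(t-1)_+/R,\,1\}$. Then $\sup_{[0,T]}\|P-\wt B\|\prec a$. After time $T$ the difference $P-\wt B$ equals $e-\ol e$, all of whose moments are $o^\infty$. So it suffices to prove the conclusion for $\wt B$.

Let $\WW$ be the law of $Z$, with coordinate process $f$. Let $\nu(\cdot\mid f)$ be the conditional law of $\ol e$ given $B|_{[0,1]}=f|_{[0,1]}$. By the Cameron--Martin formula, $\wt B$ has law $\rho\WW$, where
\[
\rho(f)=\int\exp\Big(\frac{\langle x,f(T)-f(1)\rangle}R-\frac{\|x\|^2}{2R}\Big)\,\nu(dx\mid f)>0 .
\]
Since $\|x\|/\sqrt R\le n^{-\ep}a$, Jensen's inequality gives, for each $j\ge2$,
\begin{equation}\label{eq-rho}
\|\rho-1\|_{L^j(\WW)}\le C_jn^{-\ep}a .
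\end{equation}

\emph{Step 2: the density seen from late times.} Let $M_t=\EE_\WW[\rho\mid f(s),\,s\ge t]$. For $t\ge T$ this is a function of $f(t)$, and $M_t=\EE_\WW[M_T\mid f(t)]$. Expand $M_T-1$ in Hermite polynomials of $f(T)/\sqrt T$. Conditioning on $f(t)$ multiplies the $L^2$ norm of the component of degree $i$ by $(T/t)^{i/2}$.

The components of degrees one and two are determined by the first two moments of $\wt B(T)$. By the hypotheses on $P(1)$, their norms are $o^\infty$ and $O(b/T)$. With~\eqref{eq-rho}, this gives
\[
\|M_t-1\|_{L^2(\WW)}\le Cb/t+C(T/t)^{3/2}a,\qquad T\le t\le n .
\]
For $t\ge(j-1)T$, Nelson's hypercontractive inequality~\cite{Nel73} gives $\|M_t-1\|_{L^j}\le\|M_{t/(j-1)}-1\|_{L^2}$. For smaller $t$ we use~\eqref{eq-rho}. Hence
\begin{equation}\label{eq-M}
\|M_k-1\|_{L^j(\WW)}\le C_j\Big(\frac b{k+1}+\frac{n^{6\ep}a}{(k+1)^{3/2}}\Big),\qquad0\le k\le n .
\end{equation}

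\emph{Step 3: removing the density.} Under $\WW$, the process $\wh f(s)=sf(1/s)$ is a Brownian motion. In its filtration, $\wh M_s=M_{1/s}$ is a positive continuous martingale with $\wh M_0=1$ and $\wh M_\infty=\rho$. Write $d\wh M_s=\wh M_s\langle v_s,d\wh f(s)\rangle$. By Girsanov's theorem, $\wh f(s)-\int_0^sv$ is a Brownian motion under $\rho\WW$. Inverting time again, we find that
\[
B'(t)=f(t)-t\int_0^{1/t}v_s\,ds
\]
is a Brownian motion under $\rho\WW$.

Let $[\wh M]$ be the quadratic variation of $\wh M$. On the event $\{\inf\wh M\ge1/2\}$, the Cauchy--Schwarz inequality gives
\[
\sup_{[k,k+1]}\|f-B'\|\le2\sqrt{k+1}\;[\wh M]_{1/k}^{1/2},
\]
where $1/0=\infty$. By the Burkholder--Davis--Gundy inequality and~\eqref{eq-M}, the right side satisfies the required bound in every $L^j(\WW)$. By Doob's inequality and~\eqref{eq-rho}, $\WW(\inf\wh M<1/2)=o^\infty$. Both estimates pass to $\rho\WW$, since $\rho$ is bounded in $L^2(\WW)$. Finally, the exceptional event contributes $o^\infty$ to each moment, because under $\rho\WW$ the suprema of $\|f\|$ and $\|B'\|$ on $[0,n+1]$ have polynomially bounded moments.
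\end{proof}

\subsection{A coupling with all moments}

\begin{lem}\label{lem-moment}
For every $\beta>1-\mu$ and every $n$ there is a coupling of $D$ and $Z$ such that $\sup_{[0,n]}\|D-Z\|\prec n^\beta$.
\end{lem}
\begin{proof}
Call $\beta$ \emph{admissible} if the conclusion holds for it. By~\eqref{eq-diffusive}, $1/2$ is admissible. We show that if $\beta\in(1-\mu,1/2]$ is admissible, then so is every number larger than $\beta/(\beta+\mu)$. This suffices, since the iterates of $\beta\mapsto\beta/(\beta+\mu)$ decrease from $1/2$ to $1-\mu$.

Put $m=\lceil n^{1/(\beta+\mu)}\rceil$ and $K=\lceil n/m\rceil$, so that $K\le Cm^{\beta+\mu-1}$. Divide $X_1\cdots X_{Km}$ into $K$ blocks of length $m$, and give each block its own independent past. This produces iid copies $D^1,\dots,D^K$ of $D|_{[0,m]}$. By~\eqref{eq-past} and Lemma~\ref{lem-F}, the uniform distance from their concatenation to $D$ is $\prec Km^{1-\mu}\le Cm^\beta$.

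Let $P^k(t)=m^{-1/2}D^k(mt)$. By admissibility and Proposition~\ref{prop-var}, Lemma~\ref{lem-block} applies to $P^k$ with $a=m^{\beta-1/2}$ and $b=m^{1/2-\mu+\ep}$. Let $H^k$ be the concatenation of $P^1,\dots,P^k$ and an independent Brownian motion. The lemma couples $H^k$ and $H^{k-1}$ so that they agree on $[0,k-1]$ and
\[
\sup_{[l-1,l]}\|H^k-H^{k-1}\|\prec\frac{n^{6\ep}a}{l-k+1}+b,\qquad k\le l\le K .
\]
Glue these couplings together. Sum over $k$ using the triangle inequality in $L^j$, and then take the maximum over $l$. This gives
\[
\sqrt m\,\sup_{[0,K]}\|H^K-H^0\|\prec\sqrt m\,(n^{6\ep}a+Kb)\le Cn^{6\ep}m^\beta .
\]
Since $H^0$ is a Brownian motion and $\ep$ is arbitrary, the claim follows.
\end{proof}

\subsection{Proof of Proposition~\ref{prop-compare}}

We may assume that $\ep<\theta$. Put
\[
m=\lceil n^{1/(2\mu)+\ep}\rceil,\qquad K=\lceil n/m\rceil,\qquad\Delta_0=m^{1-\mu}n^{\ep/4}.
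\]
Since $\mu>1/2$, we have $2\Delta_0<\Delta$ and
\begin{equation}\label{eq-energy}
K\Delta_0^2/m\le Cn^{1+\ep/2}m^{-2\mu}\le Cn^{-\ep/2}.
\end{equation}

Divide the word into blocks of length $m$. Independently for each $k$, use Lemma~\ref{lem-moment} to attach to the $k$th block an auxiliary past and a Brownian motion $B^k$ on $[0,m]$. The data attached to different blocks are iid and independent of $\cF_0$. We work conditionally on $\cF_0$. Let
\[
e_k(t)=D((k-1)m+t)-D((k-1)m)-B^k(t),\qquad t\in[0,m].
\]
By Lemma~\ref{lem-moment}, \eqref{eq-past} and Lemma~\ref{lem-F}, w.o.p.\ $\|e_k(t)\|\le\Delta_0$ for all $k\le K$ and all $t$. The bound on the failure probability does not depend on the past.

Put $\ol e_0=0$ and $\ol e_k=e_k(m)\mathbf 1_{\|e_k(m)\|\le\Delta_0}$. Let $\wt Z$ be the concatenation of the paths
\[
t\mapsto B^k(t)+\frac tm\,\ol e_{k-1},\qquad k=1,\dots,K .
\]
On the above event the errors telescope, and
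\[
(D-\wt Z)((k-1)m+t)=e_k(t)+(1-t/m)\,\ol e_{k-1}.
\]
So $\sup_{[0,n]}\|D-\wt Z\|<\Delta$ w.o.p.

The vector $\ol e_{k-1}$ is determined by the past and the data of the first $k-1$ blocks, and $B^k$ is independent of these. We apply the Cameron--Martin formula one block at a time. It shows that $\wt Z$ is a Brownian motion under the probability measure $\wt\PP$ with density
\[
\Theta=\exp\Big(-\sum_{k=1}^K\frac{\langle\ol e_{k-1},B^k(m)\rangle}m-\sum_{k=1}^K\frac{\|\ol e_{k-1}\|^2}{2m}\Big).
\]
Under either measure, $\log\Theta$ is a sum of conditionally centered Gaussian variables, plus or minus half their total conditional variance. By~\eqref{eq-energy}, this variance is at most $Cn^{-\ep/2}$. Hence $|\log\Theta|\le n^{-\ep/8}$ w.o.p.\ under both $\PP$ and $\wt\PP$. Both inequalities follow, with $\delta=\ep/10$. \qed

\section{Existence of a core}\label{sec-core}

Recall the notation~\eqref{eq-scales}. In this section we replace the conditioning on $\cE_n$ by a conditioning that Proposition~\ref{prop-compare} can handle.

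\begin{defn}
A word is \emph{$r$-small} if its reduction has at most $r$ hamburgers, at most $r$ cheeseburgers, and no more orders than burgers.
\end{defn}

\begin{prop}\label{prop-core}
For each large $N$ there is a finite set of \emph{frames} $\fr$ with the following properties. Each frame carries a weight $\pi(\fr)\ge0$, a scale $r\in\cS$, and integers $0\le t_1,t_2\le3r^2$, none of which depends on $n$. For each $n\in[N,2N]$ there is a random variable $\mathbf f$, equal to a frame or to a symbol $\dagger$, such that:
\begin{enumerate}
\item for every frame $\fr$ and every word $w$ of length $2n-t_1-t_2$,
\[
\PP\big(\cE_n,\ \mathbf f=\fr,\ X_{t_1+1}\cdots X_{2n-t_2}=w\big)=\pi(\fr)\,\PP(w)\,\mathbf 1\{w\text{ is $r$-small}\};
\]
\item $\PP(\mathbf f=\dagger\mid\cE_n)\le N^{-\delta}$.
\end{enumerate}
\end{prop}

We call $X_{t_1+1}\cdots X_{2n-t_2}$ the \emph{core}. The variable $\mathbf f$ will be a function of the word and of the auxiliary variables $\omega_r$.

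\subsection{Local estimates for ladders}

A word is an \emph{$a$-ladder} if exactly $a$ of its hamburgers are not consumed within it, and its first letter is one of these. The reduction of a ladder contains no $\Ho$ and no $\Fo$, because such an order would have consumed the first letter. For a ladder $x$, put
\[
e(x)=\cN_\cb(\red(x))-\cN_\Co(\red(x)).
\]
This is the increment of $d^*$ along $x$. For an $a$-ladder, $|x|+e(x)\equiv a\pmod2$. The concatenation of an $a$-ladder and an $a'$-ladder is an $(a+a')$-ladder, and $e$ is additive.

Let $\Lambda_a$ be the $a$-ladder obtained by reading $X$ backward from a fixed time until $a$ unconsumed hamburgers have appeared. It is the concatenation of $a$ independent copies of $\Lambda_1$. The next lemma is a version of the local estimates in~\cite[Section 2]{GS17}.

\begin{lem}\label{lem-llt}
For all large $r$ and all $j,l$, we have $\PP(|\Lambda_r|=j,\ e(\Lambda_r)=l)\le Cr^{-3}$. Moreover there is an integer $C_*\ge3$ such that
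\[
\PP\big(|\Lambda_r|=j,\ e(\Lambda_r)=l,\ \cN_\cb(\red(\Lambda_r))\le(C_*-2)r\big)\ge cr^{-3}
\]
whenever $r$ is large and even, $j\in[r^2/2,2r^2]$, $|l|\le4r$, and $j+l$ is even.
\end{lem}
\begin{proof}
By (A) and~\eqref{eq-counts}, $(|\Lambda_r|/r^2,e(\Lambda_r)/r)$ converges in law to $(\tau,Z_2(\tau))$, where $\tau$ is the hitting time of $1$ by $Z_1$. The limit has a bounded continuous density $g$, which is positive on $(0,\infty)\times\RR$. For the same reason, the variables $\cN_\cb(\red(\Lambda_r))/r$ are tight.

Let $\varphi$ be the characteristic function of $(|\Lambda_1|,e(\Lambda_1))$. The functions $\varphi(s/r^2,v/r)^r$ converge uniformly on $\{1\le|s|^{1/2}+|v|\le2\}$, and their limit has modulus less than $1$ there. Taking $r=\lceil(|s|^{1/2}+|v|)^{-1}\rceil$, we deduce that
\[
|\varphi(s,v)|\le\exp\big(-c(|s|^{1/2}+|v|)\big)\qquad\text{for $(s,v)$ near the origin.}
\]
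The words $\hb$, $\hb\cb$, $\hb\Co$ give the values $(1,0)$, $(2,1)$, $(2,-1)$. So $|\varphi|=1$ only at $(0,0)$ and $(\pi,\pi)$ modulo $2\pi$. Fourier inversion and dominated convergence now give
\[
r^3\,\PP(|\Lambda_r|=j,\ e(\Lambda_r)=l)=2g(j/r^2,l/r)+o(1),
\]
uniformly over $j+l\equiv r\pmod2$. This proves the upper bound, and the lower bound without the constraint on cheeseburgers.

Split $\Lambda_r$ into two independent copies of $\Lambda_{r/2}$. If the constraint fails, one of them has more than $(C_*-2)r/2$ cheeseburgers in its reduction. Condition on that copy and apply the upper bound to the other. The probability lost through the constraint is at most
\[
Cr^{-3}\,\PP\big(\cN_\cb(\red(\Lambda_{r/2}))>(C_*-2)r/2\big).
\]
By tightness, this is an arbitrarily small multiple of $r^{-3}$ when $C_*$ is large.
\end{proof}

For an $r$-small word $w$ and integers $j,l$, let $\Pi_r(w,j,l)$ be the sum of $\PP(y)$ over all words $y$ of length $j$ such that
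\[
yw\text{ is a $3r$-ladder},\qquad e(yw)=l,\qquad\cN_\cb(\red(yw))\le C_*r .
\]
This number depends on $w$ only through $\red(w)$.

\begin{lem}\label{lem-connect}
There are constants $c_0>0$ and $c_1\in(0,1]$ such that
\[
c_0r^{-3}\le\Pi_r(w,j,l)\le c_0c_1^{-1}r^{-3}
\]
whenever $r$ is large and even, $w$ is $r$-small, $j\in[r^2,2r^2]$, $|l|\le r$, and $j+|w|+l$ is even.
\end{lem}
\begin{proof}
Add iid letters to the left of $w$, one at a time, until the word is a $2r$-ladder $y'w$. Continue until it is a $3r$-ladder. The letters added in the second stage form a copy of $\Lambda_r$ independent of $y'$. Conditioning on $y'$ and applying Lemma~\ref{lem-llt} gives the upper bound.

For the lower bound, consider the first $r^2/2$ letters that are added. By (A), with probability bounded below, $d$ increases by at least $4r$ along them while $d^*$ oscillates by at most $r$. Recall that $\red(w)$ has at most $2r$ orders. On this event, therefore,
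\[
|y'|\le r^2/2,\qquad\cN_\cb(\red(y'w))\le2r,\qquad|e(y'w)|\le3r .
\]
It now suffices that $|\Lambda_r|=j-|y'|$, that $e(\Lambda_r)=l-e(y'w)$, and that $\cN_\cb(\red(\Lambda_r))\le(C_*-2)r$. These values have the right parity, since $|y'w|+e(y'w)$ is even. So Lemma~\ref{lem-llt} applies.
\end{proof}

\subsection{Cuts and frames}

\begin{defn}\label{def-cut}
Let $r\in\cS$. An \emph{$r$-cut} of a word $W$ of length $2n$ is a factorization $W=x\,y\,w\,s\,x'$ such that:
\begin{itemize}
\item[(a)] $|x'|=r^2$, and $s$ is an $r$-ladder with $|s|\le2r^2$ and $\cN_\Co(\red(s))\ge C_*r$;
\item[(b)] $|xy|=3r^2$, $r^2\le|y|\le2r^2$, and $w$ is $r$-small;
\item[(c)] $yw$ is a $3r$-ladder with $|e(yw)|\le r$ and $\cN_\cb(\red(yw))\le C_*r$.
\end{itemize}
The \emph{frame} of the cut is $(r,x,s,x',e(yw))$.
\end{defn}

A word has at most one $r$-cut, since $s$ and $yw$ are found by reading it backward. The set of frames is the set of all tuples $(r,x,s,x',l)$ with $r\in\cS$, $r^2\le|x|\le2r^2$, $|l|\le r$, and $s,x'$ as in (a). To such a tuple we attach $t_1=3r^2$ and $t_2=r^2+|s|$.

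The word $s$ hides the order of the burgers in $yw$ from the rest of $W$. Indeed, let $l=e(yw)$ and write $\red(s)=\Co^b\beta$, where $\beta$ consists of burgers. Then $\red(yw)=\Co^k\beta'$ for some $k$, where $\beta'$ consists of $3r$ hamburgers and $k+l\le C_*r\le b$ cheeseburgers. All these cheeseburgers are consumed by the orders of $\red(s)$, so
\begin{equation}\label{eq-cancel}
\red(yws)=\Co^{\,b-l}\,\hb^{3r}\beta .
\end{equation}
The right side depends only on the frame $\fr$. Call it $v(\fr)$.

If $W$ has an $r$-cut, put
\[
a_r(W)=\frac{c_0r^{-3}}{\Pi_r(w,|y|,e(yw))}.
\]
By Lemma~\ref{lem-connect}, this lies in $[c_1,1]$. If $W$ has no $r$-cut, put $a_r(W)=0$. Take the smallest $r\in\cS$ with $\omega_r<a_r(X_1\cdots X_{2n})$, and let $\mathbf f$ be the frame of the corresponding cut. If there is no such $r$, let $\mathbf f=\dagger$.

\begin{proof}[Proof of Proposition~\ref{prop-core}(1)]
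Let $r'\in\cS$. By Definition~\ref{def-cut}, and since $\Pi_{r'}$ depends on its word argument only through the reduction, $a_{r'}(W)$ is a function of three pieces of data. These are the first $3r'^2$ letters of $W$, its last $3r'^2$ letters, and the reduction of the letters in between. The function does not involve $n$.

Suppose that $W$ has an $r$-cut with frame $\fr=(r,x,s,x',l)$, and let $r'<r$. Then $|x|,|x'|\ge r^2>3r'^2$. So by~\eqref{eq-cancel}, the three pieces of data are determined by $\fr$, and we may write $a_{r'}(W)=a_{r'}(\fr)$. Also $\red(W)=\red(x\,v(\fr)\,x')$. Define
\[
\pi(\fr)=c_0r^{-3}\,\PP(x)\PP(s)\PP(x')\prod_{r'\in\cS,\ r'<r}\big(1-a_{r'}(\fr)\big)
\]
if $\red(x\,v(\fr)\,x')=\emptyset$, and $\pi(\fr)=0$ otherwise. In the second case, or if $w$ is not $r$-small, both sides of the asserted identity vanish.

In the remaining case $|x|+|v(\fr)|+|x'|$ is even, and $|v(\fr)|\equiv|s|+l\pmod2$. With $j=3r^2-|x|$, it follows that
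\[
j+|w|+l=2n-|x|-|s|-|x'|+l
\]
is even. So $\Pi_r(w,j,l)>0$ by Lemma~\ref{lem-connect}. Each word $y$ counted by $\Pi_r(w,j,l)$ contributes
\[
\PP(x)\PP(y)\PP(w)\PP(s)\PP(x')\,\frac{c_0r^{-3}}{\Pi_r(w,j,l)}\prod_{r'\in\cS,\ r'<r}\big(1-a_{r'}(\fr)\big)
\]
to the probability, and no other $y$ contributes. The sum over $y$ is $\pi(\fr)\PP(w)$.
\end{proof}

\subsection{Probability of finding a cut}

We now choose the shapes in the definition of $\cT_r(\eta)$. Let $g^-$ be linear on $[1,3]$, and let $g^+$ be linear on $[1,2]$ and on $[2,3]$, with
\begin{gather*}
g^-(1)=(6,C_*+5),\qquad g^+(1)=(11,1),\qquad g^+(2)=(11,C_*+5),\\
g^-(3)=g^+(3)=(9.5,\,C_*+5).
\end{gather*}
Let $\zeta=(9.25,\,C_*+4.25)$, and take $c_1$ from Lemma~\ref{lem-connect}.

\begin{lem}\label{lem-tube-cut}
If $D\in\cT_r(1/50)$, then $X_1\cdots X_{2n}$ has an $r$-cut.
\end{lem}
\begin{proof}
Let $k=2n-r^2$. Let $j$ be the last time before $k$ with $d(j)=d(k)-r$, and let $i$ be the last time before $j$ with $d(i)=d(j)-3r$. Then $|d(j)-10r|\le r/50$ and $|d(i)-7r|\le r/50$. The definition of $\cT_r(1/50)$ forces $2r^2<2n-j<3r^2$ and $r^2<i<2r^2$. In particular, $d^*(i)$ and $d^*(j)$ are within $r/50$ of $(C_*+5)r$. Take
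\[
y=X_{i+1}\cdots X_{3r^2},\qquad w=X_{3r^2+1}\cdots X_j,\qquad s=X_{j+1}\cdots X_k .
\]
By~\eqref{eq-counts}, $s$ is an $r$-ladder and $yw$ is a $3r$-ladder. We have $\cN_\Co(\red(s))\ge d^*(j)-d^*(k)\ge C_*r$, which gives (a).

Next, $d\ge9.23\,r$ on $[3r^2,j]$, and $d^*\ge(C_*+4.23)r$ on $[i,j]$. Moreover $d+d^*$ is larger at time $j$ than at time $3r^2$. With~\eqref{eq-counts} and $e(yw)=d^*(j)-d^*(i)$, these facts give (b) and (c).
\end{proof}

To transfer Lemma~\ref{lem-tube} to the conditioned walk, we need the cost of ending exactly at the origin, but only up to a subpolynomial factor. A related induction appears in~\cite[Section 5]{GS17}. Let $\psi(M)$ be the least constant such that, almost surely, for every $z\in\mathbb Z^2$,
\[
\PP\big(z+D\in\ol Q\text{ on }[0,M],\ z+D(M)=0\ \big|\ \cF_0\big)\le\psi(M).
\]

\begin{lem}\label{lem-end}
We have $\psi(M)\le M^{-1-\mu+o(1)}$.
\end{lem}
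\begin{proof}
Fix $\lambda\in(2\chi,1)$ and $\eta>0$. Put $M'=\lfloor M^\lambda\rfloor$ and $L=M^\eta\sqrt{M'}$. By~\eqref{eq-diffusive}, up to probability $o^\infty$, the event above implies that $z+D$ stays in $\ol Q$ until time $M-M'$ and has norm at most $L$ at that time.

Apply Proposition~\ref{prop-compare} with $\Delta\le L$, and translate by $(L,L)$. By~\eqref{eq-kernel-one}, the latter event has conditional probability at most
\[
2\sup_{z'\in Q}\int_{x\in Q,\ \|x\|\le CL}p_{M-M'}(z',x)\,dx+o^\infty\le C(L^2/M)^{1+\mu}.
\]
Conditioning on $\cF_{M-M'}$, we obtain $\psi(M)\le C(L^2/M)^{1+\mu}\psi(M')+o^\infty$.

Let $\gamma=\limsup\log\psi(M)/\log M\in[-\infty,0]$. Since $\eta$ is arbitrary, $\gamma\le\lambda\gamma-(1-\lambda)(1+\mu)$. Thus $\gamma\le-1-\mu$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-core}(2)]
Let $M=\lceil\ell_1^2\rceil$ and $\eta\in(0,\ep/2)$. By Lemma~\ref{lem-tube-cut} and~\eqref{eq-diffusive}, up to probability $o^\infty$, the event $\cE_n\cap\{\mathbf f=\dagger\}$ implies all of the following.
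\begin{itemize}
\item[(i)] $X(1,M)$ contains no orders, and $\|D(M)\|\le\ell_1N^\eta$.
\item[(ii)] The path $D|_{[M,2n-M]}$ stays in $\ol Q$, ends within distance $\ell_1N^\eta$ of $0$, and belongs to no $\cT_r(1/50)$ with $r\in\cS$ and $\omega_r<c_1$.
\item[(iii)] The path $D|_{[2n-M,2n]}$ stays in $\ol Q$ and ends at $0$.
\end{itemize}
By (B), (i) has probability at most $M^{-\mu+o(1)}$. By Lemma~\ref{lem-end}, (iii) has probability at most $M^{-1-\mu+o(1)}$ given $\cF_{2n-M}$ and the $\omega_r$.

For (ii), condition on $\cF_M$ and the $\omega_r$, and assume (i). Apply Proposition~\ref{prop-compare} with $\Delta\le\ell_1$, and translate the Brownian path by $(\ell_1,\ell_1)$. On the enlarged event, the translated path stays in $Q$, and its endpoints have norm at most $C\ell_1N^\eta\le\ell_2$. It belongs to no $\cT_r(1/100)$ with $\omega_r<c_1$, because $C\ell_1\le r/100$.

Now average over the $\omega_r$. Given that the path stays in $Q$, and given its endpoint, it is an $\ell_2$-bridge. Let $\delta_0$ be the exponent in Lemma~\ref{lem-tube}; it does not depend on $\eta$. By that lemma and~\eqref{eq-kernel-upper}, on (i) the probability of (ii) given $\cF_M$ is at most
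\[
CN^{-\delta_0}(\ell_1N^\eta)^{2+4\mu}N^{-1-2\mu}.
\]
When we multiply the three bounds, the powers of $\ell_1$ cancel, and we get
\[
\PP(\cE_n,\ \mathbf f=\dagger)\le N^{-1-2\mu-\delta_0+6\eta+o(1)}.
\]
Choose $\eta<\delta_0/12$ and divide by $\PP(\cE_n)$, using (C).
\end{proof}

\section{Conclusion of the proofs}\label{sec-conclusion}

We first describe the law of the core, then prove the upper bounds and Theorem~\ref{thm-partition}, and finally prove the lower bounds. We use Strassen's theorem~\cite{Str65} in the following form. If two random continuous paths satisfy $\PP(Y\in A)\le\PP(Y'\in A^\Delta)+\eta$ for all Borel sets $A$, then they can be coupled to be within distance $\Delta$ with probability at least $1-\eta$.

\subsection{Words with a small reduction}\label{sec-small}

\begin{lem}\label{lem-small}
Let $r\in\cS$ and $m\in[N,4N]$, and let $E$ be the event that $X_1\cdots X_m$ is $r$-small.
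\begin{enumerate}
\item $\PP(E)=c_3\,(r^2/m)^{1+2\mu}(1+O(N^{-\delta}))$, where $c_3>0$ depends only on $p$.
\item Given $E$, the path $(D-D(m))|_{[0,m]}$ can be coupled with a mixture $f$ of quadrant bridges, whose endpoints have norm at most $Cr$, so that $\sup_{[0,m]}\|D-D(m)-f\|\le Cr$ with probability $1-O(N^{-\delta})$.
\end{enumerate}
\end{lem}
\begin{proof}
For $a\in[r/2,2r]$, let $\Gamma(a)$ be the set of paths $h$ on $[0,m]$ such that $f=h-h(m)+(a,a)$ stays in $\ol Q$ and satisfies $f_1(0)+f_2(0)\le3a-r$. By~\eqref{eq-counts}, $E=\{D\in\Gamma(r)\}$. Also $\Gamma(a)^{\Delta}\subset\Gamma(a+2\Delta)$. Reversing time and using~\eqref{eq-kernel} and the homogeneity of $u$, we get
\[
\PP(Z\in\Gamma(a))=\int_{z\in Q,\ z_1+z_2\le3a-r}p_m((a,a),z)\,dz=c\,\frac{a^{2\mu}(3a-r)^{2+2\mu}}{m^{1+2\mu}}\big(1+O(r^2/m)\big).
\]
The values at $a=r\pm2\ell_1$ differ from the value at $a=r$ by a factor $1+O(N^{-\ep})$. The two inequalities of Proposition~\ref{prop-compare}, with $\Delta\le\ell_1$, now give (1).

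Next apply the first inequality to $A\cap\Gamma(r)$ and divide by $\PP(E)$. We get
\[
\PP(D\in A\mid E)\le\PP\big(Z\in A^{\ell_1}\ \big|\ Z\in\Gamma(r+2\ell_1)\big)+O(N^{-\delta}).
\]
Given $Z\in\Gamma(a)$, the path $Z-Z(m)+(a,a)$ is a mixture of quadrant bridges with endpoints of norm at most $Cr$. So (2) follows from Strassen's theorem.
\end{proof}

\subsection{Upper bounds and the partition function}\label{sec-upper}

\begin{proof}[Proof of part (1) of Theorems~\ref{thm-main} and~\ref{thm-infinite}]
For Theorem~\ref{thm-infinite}, average the first inequality of Proposition~\ref{prop-compare} over the past, apply Strassen's theorem, and recall that $\chi-1/2=-\theta$.

For Theorem~\ref{thm-main}, take $N=n$ and condition on $\cE_n$. By Proposition~\ref{prop-core}, $\mathbf f$ is a frame except with probability $n^{-\delta}$. Given this frame, the core has the law of an iid word of length $2n-t_1-t_2$ conditioned to be $r$-small.

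The reduction of the core contains at most $2r$ orders. So by~\eqref{eq-past}, giving the core an independent past changes its walk by at most $Cr$. Lemma~\ref{lem-small} therefore couples $D-D(2n-t_2)$ on $[t_1,2n-t_2]$ with a mixture of $\ell_5$-bridges, with error at most $C\ell_4$ and failure probability $O(n^{-\delta})$. By Lemma~\ref{lem-forget}(3), each of these bridges can be coupled with $\dot Z_n$ so that the two agree on $[\ell_6^2,2n-\ell_6^2]$, except with probability $O(n^{-\ep/2})$. Glue these couplings. On $\{\mathbf f=\dagger\}$, sample $\dot Z_n$ independently.

Recall that $D(0)=D(2n)=0$. By~\eqref{eq-diffusive} and (C), w.o.p.\ $\|D\|\le\ell_5$ on $[2n-3\ell_4^2,2n]$, and in particular at time $2n-t_2$. By the same estimates and Lemma~\ref{lem-forget}(1), w.o.p.\ both $\|D\|$ and $\|\dot Z_n\|$ are at most $\ell_7$ outside $[\ell_6^2,2n-\ell_6^2]$. Hence
\[
\sup_{[0,2n]}\|D-\dot Z_n\|\le2\ell_7=2n^{\chi+7\ep}
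\]
with probability $1-O(n^{-\delta})$. Since $\ep$ can be taken arbitrarily small, rescaling completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-partition}]
Let $n\in[N,2N]$. Sum the identity of Proposition~\ref{prop-core}(1) over $w$ and $\fr$. Use Lemma~\ref{lem-small}(1), the bound $t_1+t_2\le6\ell_4^2$, and Proposition~\ref{prop-core}(2). This gives
\[
\PP(\cE_n)=\big(1+O(N^{-\delta})\big)\,c_3\,(2n)^{-1-2\mu}\sum_\fr\pi(\fr)\,r(\fr)^{2+4\mu}.
\]
The sum does not depend on $n$. So the positive numbers $b_n=n^{1+2\mu}\PP(\cE_n)$ satisfy $b_n/b_N=1+O(N^{-\delta})$ for $N\le n\le2N$. It follows that $\log b_{2^k}$ converges to a finite limit, with error $O(2^{-k\delta})$. Comparing $n$ with the power of two just below it completes the proof.
\end{proof}

\subsection{Lower bounds}

\begin{proof}[Proof of part (2) of Theorems~\ref{thm-main} and~\ref{thm-infinite}]
We may assume that $\ep<1/2$. Put
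\[
m=\lfloor n^{1/(2\mu)-\ep}\rfloor,\qquad K=\lfloor n/(3m)\rfloor,\qquad s_k=\lceil n/2\rceil+km,
\]
so that $s_0,\dots,s_K\in[n/2,n]$. For a path $f$, define
\[
V(f)=\Big(\frac1K\sum_{k=1}^K\big((f_1-f_2)(s_k)-(f_1-f_2)(s_{k-1})\big)^2\Big)^{1/2}.
\]
The triangle inequality gives $|V(f)-V(f')|\le2\sup_{[0,2n]}\|f-f'\|$. We show that $V$ separates the walk from its limit.

For $f=D$, each summand is $\prec m$ by~\eqref{eq-diffusive}. By Proposition~\ref{prop-var}, its mean given $\cF_{s_{k-1}}$ is at least $(1-2p)m+m^{3/2-\mu-o(1)}$. By Burkholder's inequality, the difference between $V(D)^2$ and the average of these conditional means is $\prec m/\sqrt K$. In the same way, $V(Z)^2-(1-2p)m\prec m/\sqrt K$. Our choice of $m$ gives
\[
\frac{m/\sqrt K}{m^{3/2-\mu}}\le\frac{Cm^\mu}{\sqrt n}\le Cn^{-\mu\ep}\le Cn^{-\ep/2}.
\]
Let $b=m^{3/2-\mu}n^{-\ep/4}$. It follows that, w.o.p.,
\begin{equation}\label{eq-separate}
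V(D)^2\ge(1-2p)m+2b,\qquad V(Z)^2\le(1-2p)m+b .
\end{equation}
By (C), the first inequality also holds w.o.p.\ given $\cE_n$. By Lemma~\ref{lem-ac}, the second also holds w.o.p.\ with $\dot Z_n$ in place of $Z$.

Each inequality concerns only one marginal, so both hold w.o.p.\ under every coupling. When they do, the two values of $V$ differ by at least
\[
cb/\sqrt m=c\,m^{1-\mu}n^{-\ep/4}\ge c\,n^{\chi-3\ep/4}.
\]
The uniform distance between the two paths then exceeds $n^{\chi-\ep}$. Dividing by $\sqrt n$ completes the proof.
\end{proof}

\end{document}
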